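\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pV}{pV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
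\title[Total and pointwise variation]{Total variation and pointwise variation on one-dimensional metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions of bounded variation on a separable metric space whose one-dimensional Hausdorff measure is locally finite. We prove that the total variation equals a pointwise variation taken over curves that overlap only in null sets. No completeness, connectedness or density bound is needed. For the pointwise variation of Lahti and Zhou, which uses disjoint curves, we find the best constant in the comparison with the total variation, and a necessary and sufficient condition for the two to define the same functions. As an application, Federer's characterization of sets of finite perimeter holds in every rectifiably connected space of this kind with finite lower density at each point, without a doubling condition or a Poincar\'e inequality.
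\end{abstract}

\maketitle

\section{Introduction}

A function of bounded variation on an interval can be described by approximation with smooth functions, or by sums of its increments. Miranda \cite{Mir} carried the first description over to metric measure spaces. It is now known to agree with several definitions formulated along almost every curve; see Ambrosio and Di Marino \cite{AD}, Martio \cite{Mar}, and the recent work of Ambrosio, Pasqualetto and Shanmugalingam \cite{APS}, which covers all locally complete spaces. This paper concerns the second description, on spaces equipped with the Hausdorff measure $\Ha$.

Throughout, $(X,d)$ is a separable metric space in which every point has a neighborhood of finite $\Ha$-measure.

\begin{definition}
The total variation of $u\in L^1_{\loc}(X)$ is
\[
\|Du\|(X):=\inf\Big\{\liminf_{i\to\infty}\int_X g_i\,d\Ha:\ u_i\to u\text{ in }L^1_{\loc}(X)\Big\},
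\]
where $g_i$ is an upper gradient of $u_i$.
\end{definition}

On an interval, $\|Du\|$ is the least pointwise variation of a representative of $u$ \cite[Theorem 3.27]{AFP}. Lahti and Zhou \cite{LZ} introduced an analog of pointwise variation on metric spaces. We state their definition together with a variant. Curves are called \emph{non-overlapping} if the images of any two of them meet in a set of $\Ha$-measure zero.

\begin{definition}
For $v\colon X\to\R$, consider the sums
\begin{equation}\label{eq:sum}
\sum_j|v(\gamma_j(\ell_j))-v(\gamma_j(0))|
\end{equation}
over finite families of simple curves $\gamma_j\colon[0,\ell_j]\to X$. Let $\pV(v,X)$ be their supremum over pairwise disjoint families, and $\pV^*(v,X)$ their supremum over non-overlapping families. Set
\[
\Var(u,X):=\inf_{v=u\text{ a.e.}}\pV(v,X),\qquad \Var^*(u,X):=\inf_{v=u\text{ a.e.}}\pV^*(v,X).
\]
\end{definition}

The quantities $\pV$ and $\Var$ are those of \cite{LZ}. On an interval, $\pV^*$ is the classical pointwise variation. The main theorem of \cite{LZ} assumes that $X$ is complete and connected with $\Ha(X)<\infty$. It states that $\Var(u,X)\le\|Du\|(X)$, and that $\Var(u,X)<\infty$ implies $\|Du\|(X)<\infty$ provided
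\begin{equation}\label{eq:density}
\Theta(x):=\liminf_{r\to0}\frac{\Ha(B(x,r))}{r}<C_0\qquad\text{for all }x\in X.
\end{equation}
The proof gives $\|Du\|(X)\le C_0(3+4C_0)\Var(u,X)$, and examples in \cite{LZ} show that \eqref{eq:density} cannot simply be omitted.

We show that $\Var^*$ equals the total variation without any of these assumptions. The comparison with $\Var$ is governed exactly by the following number.

\begin{definition}
A finite set $S\subset X$ \emph{cuts} a family of simple curves if it contains none of their endpoints, and every curve in $X$ from one of their initial points to one of their terminal points meets $S$. Let $\lambda(S)$ be the supremum of the sizes of finite non-overlapping families cut by $S$, and let
\[
\Lambda(X):=\sup\Big\{\frac{\lambda(S)}{\#S}:\ S\subset X\text{ finite and nonempty}\Big\}.
\]
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
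Let $X$ be a separable metric space on which $\Ha$ is locally finite.
\begin{itemize}
\item[(1)] For every $u\in L^1_{\loc}(X)$,
\[
\|Du\|(X)=\Var^*(u,X),
\]
and the infimum defining $\Var^*(u,X)$ is attained.
\item[(2)] If $\Lambda(X)<\infty$, then for every $u\in L^1_{\loc}(X)$,
\[
\Var(u,X)\le\|Du\|(X)\le\Lambda(X)\Var(u,X),
\]
and $\Lambda(X)$ cannot be replaced by a smaller constant.
\item[(3)] If $\Lambda(X)=\infty$, there is a bounded Borel function $u$ with $\Var(u,X)<\infty$ and $\|Du\|(X)=\infty$.
\end{itemize}
\end{theorem}

Thus $\Var$ characterizes bounded variation if and only if $\Lambda(X)<\infty$. Let $\deg(x)$ be the supremum of the number of non-overlapping simple curves starting at $x$.

\begin{corollary}\label{cor:density}
We have $\deg\le\Theta$ and $\Lambda(X)\le\sup_x\lfloor\deg(x)/2\rfloor$. In particular, if \eqref{eq:density} holds, then
\[
\|Du\|(X)\le\big(\lceil C_0/2\rceil-1\big)\Var(u,X).
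\]
This constant is optimal for every $C_0>2$. If $\deg\le3$ everywhere, for instance if $C_0\le4$, then $\|Du\|(X)=\Var(u,X)$ for all $u\in L^1_{\loc}(X)$.
\end{corollary}

\begin{remark}
The hypotheses of Theorem \ref{thm:main} pass to subsets. Hence $\|Du\|(\Omega)=\Var^*(u,\Omega)$ for every open $\Omega\subset X$, just as on the line. In the setting of \cite{LZ}, the assumption $u\in L^1_{\loc}(X)$ follows from $\Var(u,X)<\infty$; see Remark \ref{rem:coarea}.
\end{remark}

\begin{remark}
Local finiteness cannot be dropped even at one point of a compact geodesic space (Example \ref{ex:sigma}). In the definition of $\pV^*$ it is not enough to allow countable intersections (Example \ref{ex:cantor}). The condition $\Lambda(X)<\infty$ is strictly weaker than \eqref{eq:density} (Example \ref{ex:comb}), and it is not a local condition (Example \ref{ex:expander}).
\end{remark}

The substance of part (1) is the inequality $\|Du\|\le\Var^*(u)$. We cut $X$ into small cells with finite boundary and interpolate the boundary values of $u$ in each cell. A min-max theorem (Proposition \ref{prop:minmax}) shows that this can be done at a cost equal to a sum \eqref{eq:sum} over non-overlapping curves. Its proof adapts the augmenting paths and potentials of Ford and Fulkerson \cite{FF} to spaces that need not have any edges. For part (2) we prove a version of Banach's indicatrix formula \cite{Ban} for $\pV$ (Proposition \ref{prop:indicatrix}). Part (3) follows from Baire's theorem.

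There are several related results. On finite metric graphs, Maz\'on \cite{Maz} defined a total variation by duality with vector fields satisfying Kirchhoff's condition. Menger-type theorems for graph-like continua are due to Thomassen and Vella \cite{TV} and, for edge-disjoint paths, to Espinoza, Gartside and Pitz \cite{EGP}. The topological facts in Section \ref{sec:cells} are close to results of Fremlin \cite{Fre}. The last step of Proposition \ref{prop:minmax} is a form of the decomposition of integral $1$-currents into curves \cite{BDP}. We give direct proofs of the versions that we need.

Our application concerns sets of finite perimeter. Federer \cite{Fed} proved that $E\subset\R^n$ has finite perimeter exactly when its measure-theoretic boundary $\partial^*E$ has finite codimension one Hausdorff measure $\mathcal H$. Ambrosio \cite{Amb} and Lahti \cite{Lah} proved the two implications in complete doubling spaces with a $1$-Poincar\'e inequality. Two one-dimensional examples in \cite[Section 4]{LZ} show that neither the doubling condition nor the Poincar\'e inequality can be omitted. In both examples $\Theta$ is infinite at exactly one point. We show that such points are the only obstruction.

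\begin{theorem}\label{thm:federer}
Let $X$ be as in Theorem \ref{thm:main}. Suppose that any two points are joined by a rectifiable curve and that $\Theta(x)<\infty$ for every $x\in X$. Then every measurable $E\subset X$ satisfies
\begin{equation}\label{eq:federer}
\#\partial^*E\le\|D\chi_E\|(X)\le\sum_{x\in\partial^*E}\lfloor\Theta(x)/2\rfloor,
\end{equation}
and $E$ has finite perimeter if and only if $\mathcal H(\partial^*E)<\infty$.
\end{theorem}

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:main} is proved in Section \ref{sec:proofs} and Theorem \ref{thm:federer} in Section \ref{sec:federer}. Section \ref{sec:examples} contains the examples.

\section{Definitions and notation}\label{sec:prelim}

Measure-theoretic terms on $X$ refer to $\Ha$, and functions are real-valued and defined everywhere. Convergence in $L^1_{\loc}(X)$ means convergence in $L^1$ on a neighborhood of each point. By separability it implies a.e.\ convergence of a subsequence.

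A \emph{curve} is a Lipschitz map $\sigma\colon[a,b]\to X$. We write $\im\sigma$ for its image and $|\sigma'|$ for its metric speed. A \emph{simple curve} is a nonconstant injective curve $\gamma\colon[0,\ell]\to X$ parametrized by arc length. For Borel $g\ge0$, the area formula \cite{Kir} gives
\begin{equation}\label{eq:area}
\int_\sigma g\,ds:=\int_a^b g(\sigma(t))|\sigma'|(t)\,dt=\int_X g(y)\,\#\sigma^{-1}(y)\,d\Ha(y).
\end{equation}
In particular, $|\sigma'|=0$ a.e.\ on the preimage of a null set.

\begin{definition}
A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} of $u$ if $|u(\sigma(b))-u(\sigma(a))|\le\int_\sigma g\,ds$ for every curve $\sigma\colon[a,b]\to X$.
\end{definition}

A set is \emph{curve-connected} if any two of its points are joined by a curve in it. The maximal curve-connected subsets of a set are its \emph{components}. A component is \emph{nontrivial} if it has more than one point, and it then has positive measure. The inner distance $d_{in}(x,y)\in[0,\infty]$ is the infimum of the lengths of curves from $x$ to $y$. Open $d_{in}$-balls are curve-connected, and curves are $d_{in}$-continuous. We write $\partial_{in}$ for the boundary in the topology of $d_{in}$.

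For $D\subset X$, let $\pV^*_D(v,X)$ be defined like $\pV^*(v,X)$, using only curves with both endpoints in $D$.

We use three classical results.

\begin{theorem}[{Rectifiability, \cite[Theorems 4.4.7 and 4.4.8]{AT}}]\label{thm:rect}
A complete connected metric space of finite $\Ha$-measure is compact and curve-connected, and it is covered by countably many simple curves up to a null set.
\end{theorem}

\begin{theorem}[{Eilenberg's inequality, \cite[2.10.25]{Fed}}]
If $\phi\colon X\to\R$ is $1$-Lipschitz and $A\subset X$, then $\int_\R^*\#(A\cap\phi^{-1}(r))\,dr\le\Ha(A)$.
\end{theorem}

Taking $\phi=d(x,\cdot)$, we obtain the following fact.
\begin{equation}\label{eq:spheres}
\begin{gathered}
\text{If $D$ has full measure and $x\in X$, then for a.e.\ small $r$}\\
\text{the sphere $\{y:d(x,y)=r\}$ is a finite subset of $D$.}
\end{gathered}
\end{equation}

\begin{theorem}[{Density, \cite[2.10.19(4)]{Fed}}]\label{thm:dens}
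If $A\subset X$ is measurable, then $\Ha(A\cap B(x,r))=o(r)$ as $r\to0$ for a.e.\ $x\in X\setminus A$.
\end{theorem}

The last result is usually stated for $\Ha(A)<\infty$, and we apply it locally.

\section{Proofs of the main results}\label{sec:proofs}

\textbf{Standing assumptions:} $X$ is separable, $\Ha$ is locally finite, and $X$ contains a nonconstant curve. Without such a curve all the variations vanish and there is nothing to prove. With one, \eqref{eq:spheres} shows that $\Lambda(X)>0$.

\subsection{Curves and cells}\label{sec:cells}

We first recall how loops are removed from a curve without changing its direction.

\begin{lemma}\label{lem:loops}
Let $\sigma\colon[a,b]\to X$ be a curve with $\sigma(a)\ne\sigma(b)$. There are a closed set $C\subset[a,b]$ containing $a,b$ and a curve $\widetilde\sigma$ such that $\widetilde\sigma=\sigma$ on $C$, $\widetilde\sigma$ is constant on each interval of $[a,b]\setminus C$, and the arc-length parametrization of $\widetilde\sigma$ is simple.
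\end{lemma}

\begin{proof}
Consider the closed sets $C\ni a,b$ such that $\sigma(s)=\sigma(t)$ for every complementary interval $(s,t)$. By compactness and continuity, the intersection of a chain of such sets is again such a set. So there is a minimal one, $C$. Extend $\sigma|_C$ by constants to obtain the Lipschitz map $\widetilde\sigma$. If $s<t$ lie in $C$ and $\sigma(s)=\sigma(t)$, then $C\cap(s,t)=\emptyset$ by minimality. Hence the fibers of $\widetilde\sigma$ are intervals.
\end{proof}

Consequently, two distinct points of a curve-connected set $A$ are joined in $A$ by a simple curve, whose length is at most $\Ha(A)$. Also, the upper gradient inequality need only be checked on simple curves.

\begin{lemma}\label{lem:comp}
Each component $Y$ of $X$ is closed, and $d$ and $d_{in}$ induce the same topology on $Y$.
\end{lemma}

\begin{proof}
Let $y_n\in Y$ and $d(y_n,y)\to0$. Since $d\le d_{in}$, it suffices to show that $d_{in}(y_n,y)\to0$ along a subsequence. We may assume $y_1\ne y$. By \eqref{eq:spheres}, choose closed balls $B_k\not\ni y_1$ shrinking to $y$, with finite bounding spheres and $\Ha(B_k)\le2^{-k}$.

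Each $y_n\in B_k$ is joined to $y_1$, hence is joined inside $B_k$ to a point of the sphere. By the pigeonhole principle and a diagonal argument, there is a subsequence such that $y_{n_k}$ and $y_{n_{k+1}}$ are joined inside $B_k$ for every $k$. The joining curve can be taken of length at most $2^{-k}$. Concatenating these curves and adding the endpoint $y$ gives $d_{in}(y_{n_k},y)\le2^{1-k}$.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $D$ have full measure and let $\eps>0$. There is a closed, countable, locally finite set $S\subset D$ such that every component $U$ of $X\setminus S$ has the following properties.
\begin{itemize}
\item[(i)] $U$ is Borel and $d_{in}$-open, $\diam U\le\eps$, and $\Ha(U)\le\eps$.
\item[(ii)] The closure $\overline U$ is curve-connected, and $\overline U\setminus U=\overline U\cap S$ is finite.
\end{itemize}
\end{lemma}

We call these components \emph{cells}. By (i), only countably many cells are nontrivial.

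\begin{proof}
Cover $X$ by open balls $B_1,B_2,\dots$ of diameter and measure at most $\eps$, whose bounding spheres $\Sigma_i$ are finite subsets of $D$. Put
\[
S:=\bigcup_i\Big(\Sigma_i\setminus\bigcup_{j<i}B_j\Big).
\]
Each $S\cap B_j$ is finite, so $S$ is locally finite, closed and countable. Hence cells are $d_{in}$-open.

Given a cell $U$, let $B_i$ be the first ball that meets it. Then $U$ misses $\Sigma_i$, so $U\subset B_i$. Thus $\overline U\subset B_i\cup\Sigma_i$, and $\overline U\cap S$ is finite. By Lemma \ref{lem:comp} in the space $X\setminus S$, the cell is closed in $X\setminus S$. By the same lemma in the space $\overline U$, the component of $\overline U$ containing $U$ is all of $\overline U$.
\end{proof}

\subsection{Total variation bounds pointwise variation}

The following refines the easy direction of \cite{LZ}.

\begin{proposition}\label{prop:lower}
Let $u_i\to u$ in $L^1_{\loc}(X)$, and let $g_i$ be an upper gradient of $u_i$. Then there is $v=u$ a.e.\ with $\pV^*(v,X)\le\liminf_i\int_Xg_i\,d\Ha$.
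\end{proposition}

\begin{proof}
We may assume that $\int_Xg_i\,d\Ha\to M<\infty$ and $u_i\to u$ a.e. On a nontrivial component, the oscillation of $u_i$ is at most $\int_Xg_i\,d\Ha$, and $u_i$ converges at some point. So $(u_i(x))_i$ is bounded at each point $x$ of such a component. At these points let $v(x)$ be the limit of $u_i(x)$ along a fixed free ultrafilter, and elsewhere let $v=u$. Then $v=u$ a.e.

For non-overlapping simple curves, \eqref{eq:area} gives
\[
\sum_j|u_i(\gamma_j(\ell_j))-u_i(\gamma_j(0))|\le\sum_j\int_{\im\gamma_j}g_i\,d\Ha\le\int_Xg_i\,d\Ha.
\]
Taking the limit along the ultrafilter gives $\pV^*(v,X)\le M$.
\end{proof}

\subsection{Pointwise variation bounds total variation}

The main step is the following min-max theorem.

\begin{proposition}\label{prop:minmax}
Suppose that $X$ is curve-connected and $\Ha(X)<\infty$. Let $F\subset X$ be finite and nonempty, and let $f\colon F\to\R$. Then $f$ has a $d_{in}$-Lipschitz extension $w$ to $X$, with an upper gradient $g$, such that
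\[
\int_Xg\,d\Ha=\sum_j\big(f(\gamma_j(\ell_j))-f(\gamma_j(0))\big)
\]
for some finite, possibly empty, family of non-overlapping simple curves with endpoints in $F$.
\end{proposition}

Until this is proved, we assume that $X$ is curve-connected and $L:=\Ha(X)<\infty$.

\subsubsection{Derivatives along curves}

We fix an orientation of the curves of $X$. Choose countably many simple curves whose union has the largest possible measure. By Theorem \ref{thm:rect}, the union contains almost all of the image of any curve.

For a simple curve $\alpha$, the closed sets
\[
\{s:\ |s-s'|\le m\,d(\alpha(s),\alpha(s'))\text{ for all }s'\},\qquad m=1,2,\dots,
\]
contain every point where $|\alpha'|=1$. On the image of each of them $\alpha^{-1}$ is Lipschitz, so it extends to a Lipschitz function on $X$. We thus obtain countably many disjoint Borel sets $P_i$, simple curves $\alpha_i$ and Lipschitz functions $\phi_i\colon X\to\R$ such that
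\[
\alpha_i(\phi_i(x))=x\quad\text{for }x\in P_i,
\]
and $P:=\bigcup_iP_i$ contains almost all of the image of any curve.

For a curve $\sigma$ and a $d_{in}$-Lipschitz function $w$, define
\[
\dot\sigma(t):=(\phi_i\circ\sigma)'(t)\ \text{ if }\sigma(t)\in P_i,\qquad
w'(x):=(w\circ\alpha_i)'(\phi_i(x))\ \text{ if }x\in P_i.
\]
Both are set to zero where these formulas do not apply. They are Borel functions.

\begin{lemma}\label{lem:chain}
For a.e.\ $t$ we have $|\dot\sigma(t)|=|\sigma'|(t)$ and $(w\circ\sigma)'(t)=w'(\sigma(t))\dot\sigma(t)$. In particular, $|w'|$ is an upper gradient of $w$.
\end{lemma}

\begin{proof}
Let $N$ consist of $\im\sigma\setminus P$ and of the points $\alpha_i(s)$, for any $i$, such that $w\circ\alpha_i$ is not differentiable at $s$ or $|\alpha_i'|(s)=1$ fails. This is a null set. Hence a.e.\ on $\sigma^{-1}(N)$ the speed vanishes, and so do $\dot\sigma$ and $(w\circ\sigma)'$.

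On $I:=\sigma^{-1}(P_i\setminus N)$ we have $\sigma=\alpha_i\circ\phi_i\circ\sigma$. Almost every $t\in I$ is a non-isolated point of $I$ at which $|\sigma'|$, $(w\circ\sigma)'$ and $(\phi_i\circ\sigma)'$ exist. At such a point both identities follow by taking difference quotients within $I$.
\end{proof}

For a simple curve $\gamma$, put $\theta_\gamma(\gamma(t)):=\dot\gamma(t)$, and $\theta_\gamma:=0$ outside $\im\gamma$. Then $\theta_\gamma=\pm1$ a.e.\ on $\im\gamma$, and reversing $\gamma$ changes the sign of $\theta_\gamma$. By Lemma \ref{lem:chain} and \eqref{eq:area},
\begin{equation}\label{eq:ftc}
\int_Xw'\theta_\gamma\,d\Ha=w(\gamma(\ell))-w(\gamma(0)).
\end{equation}

\subsubsection{A directed distance}

Let $b^+,b^-\colon X\to\{0,1\}$ be Borel functions which, outside some compact set $K$, are either both identically $0$ or both identically $1$. They are the costs of moving in the two directions. Define
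\[
\beta(\sigma):=\int\big(b^+(\sigma)\max\{\dot\sigma,0\}+b^-(\sigma)\max\{-\dot\sigma,0\}\big)\,dt,
\]
and let $\rho(x,y)$ be the infimum of $\beta$ over curves from $x$ to $y$.

The cost $\beta$ is additive under concatenation and invariant under nondecreasing reparametrization. It does not increase in Lemma \ref{lem:loops}, because Lipschitz functions that agree on a set have the same derivative a.e.\ on it. The function $\rho$ need not be symmetric, but it satisfies the triangle inequality and $\rho\le d_{in}$.

\begin{lemma}\label{lem:rho}
\begin{itemize}
\item[(a)] If $w(y)-w(x)\le M\rho(x,y)$ for all $x,y$, where $M\ge0$, then $w$ is $d_{in}$-Lipschitz and $-Mb^-\le w'\le Mb^+$ a.e.
\item[(b)] If $x\ne y$ and $\rho(x,y)=0$, there is a simple curve $\gamma$ from $x$ to $y$ with $\beta(\gamma)=0$. That is, $b^+=0$ a.e.\ on $\{\theta_\gamma=1\}$ and $b^-=0$ a.e.\ on $\{\theta_\gamma=-1\}$.
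\end{itemize}
\end{lemma}

\begin{proof}
(a) The Lipschitz bound follows from $\rho\le d_{in}$. Apply the hypothesis to the subcurves of $\alpha_i$ and to their reversals, and differentiate. Since $\dot\alpha_i=1$ a.e.\ on $\alpha_i^{-1}(P_i)$, this gives the two bounds a.e.\ on $P_i$. Outside $P$ we have $w'=0$.

(b) Every sufficiently small $d_{in}$-ball of radius $r$ contains a simple curve of length $r/2$. Since $L<\infty$, the space $(X,d_{in})$ is totally bounded, and its completion $\widehat X$ is compact. The functions $\phi_i$ extend to Lipschitz functions on $\widehat X$. We may assume $x,y\in K$. By Lemma \ref{lem:comp}, $K$ is compact in $\widehat X$.

Choose simple curves $\sigma_n$ from $x$ to $y$ with $\beta(\sigma_n)\to0$, and reparametrize them on $[0,1]$ with constant speed, which is at most $L$. After passing to a subsequence, they converge uniformly to an $L$-Lipschitz curve $\sigma\colon[0,1]\to\widehat X$. We claim that
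\begin{equation}\label{eq:weak}
\int_Jh(\sigma_n)(\phi_i\circ\sigma_n)'\,dt\to\int_Jh(\sigma)(\phi_i\circ\sigma)'\,dt
\end{equation}
for every interval $J\subset[0,1]$ and every bounded Borel function $h$ on $\widehat X$. For continuous $h$ this holds because $(\phi_i\circ\sigma_n)'\to(\phi_i\circ\sigma)'$ weakly$^*$ in $L^\infty$. Since $\sigma_n$ is injective, the integrals on the left are bounded in absolute value by $\Lip(\phi_i)\int_X|h|\,d\Ha$. The one on the right is bounded by $L\Lip(\phi_i)\int_0^1|h(\sigma)|\,dt$. The claim follows, because continuous functions are dense in $L^1$ of the finite Borel measure $B\mapsto\Ha(B\cap X)+\mathcal L^1(\sigma^{-1}(B))$.

Let $A_i^\pm:=K\cap P_i\cap\{b^\pm=1\}$. For $h=\pm\chi_{A_i^\pm}$, the left side of \eqref{eq:weak} is at most $\beta(\sigma_n)$. As $J$ is arbitrary, we get
\begin{equation}\label{eq:sign}
\pm(\phi_i\circ\sigma)'\le0\quad\text{a.e.\ on }\sigma^{-1}(A_i^\pm).
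\end{equation}
It remains to treat the complementary intervals $(s,t)$ of the closed set $I:=\sigma^{-1}(K)$.

Suppose $b^\pm=1$ outside $K$. On a compact subinterval of $(s,t)$, the curve $\sigma_n$ avoids $K$ for large $n$, so its length there is at most $\beta(\sigma_n)$. Thus $\sigma$ is constant on $[s,t]$, which is impossible since $\sigma(s)\in K$. Hence $I=[0,1]$. So $\sigma$ is a curve in $X$, and $\beta(\sigma)=0$ by \eqref{eq:sign}.

Suppose $b^\pm=0$ outside $K$. We modify $\sigma$ on each $(s,t)$ so that it lies in $X$. Distances below are taken in $\widehat X$. Choose an increasing sequence $(t_k)_{k\in\mathbb Z}$ tending to $s$ and $t$, such that $\Delta_k:=t_{k+1}-t_k$ satisfies
\[
4L\Delta_k<\dist(\sigma(t_k),K).
\]
Choose $z_k\in X$ at distance less than $L\min\{\Delta_{k-1},\Delta_k\}$ from $\sigma(t_k)$. Then $d_{in}(z_k,z_{k+1})<3L\Delta_k$, so $z_k$ and $z_{k+1}$ are joined by a $3L$-Lipschitz curve in $X$ defined on $[t_k,t_{k+1}]$. This curve stays within $4L\Delta_k$ of $\sigma(t_k)$ and therefore avoids $K$.

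Doing this on all complementary intervals gives a $3L$-Lipschitz curve in $X$ that equals $\sigma$ on $I$ and avoids $K$ elsewhere. Its cost is zero by \eqref{eq:sign}. In both cases, Lemma \ref{lem:loops} now gives $\gamma$.
\end{proof}

\subsubsection{Proof of the min-max theorem}

\begin{proof}[Proof of Proposition \ref{prop:minmax}]
If $F$ is a single point, take $w$ constant. Assume therefore that $\#F\ge2$.

\emph{Step 1: an optimal flow.} A \emph{flow} is a function $T$ with $|T|\le1$ a.e.\ that is a finite, possibly empty, sum of functions $\theta_\gamma$, where each $\gamma$ is a simple curve with endpoints in $F$. These curves may overlap. We take $T$ to be Borel, with values in $\{-1,0,1\}$, and zero outside a compact set.

For $x\in F$, let $m_T(x)$ be the number of these curves that end at $x$ minus the number that start at $x$. Then $\sum_{x}m_T(x)=0$, and by \eqref{eq:ftc},
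\begin{equation}\label{eq:bdry}
\int_Xw'T\,d\Ha=\sum_{x\in F}m_T(x)w(x)
\end{equation}
for every $d_{in}$-Lipschitz $w$. Let $r$ be the least distance between distinct points of $F$. Taking $w=\max\{1-d(x,\cdot)/r,0\}$ shows that $m_T(x)$ depends only on $T$ and that $|m_T(x)|\le L/r$. Hence
\[
V(T):=\sum_{x\in F}m_T(x)f(x)
\]
takes only finitely many values. Fix a flow $T$ that maximizes $V$.

\emph{Step 2: the extension.} Let $\rho$ be the directed distance for $b^\pm:=\chi_{\{T=\pm1\}}$. Suppose $x,y\in F$ are distinct and $\rho(x,y)=0$. For the curve $\gamma$ of Lemma \ref{lem:rho}(b), the function $T+\theta_\gamma$ is a flow of value $V(T)+f(y)-f(x)$. Thus $f(y)\le f(x)$. Since $F$ is finite, there is $M\ge0$ with
\[
f(y)-f(x)\le M\rho(x,y)\qquad\text{for all }x,y\in F.
\]
Define
\[
w(z):=\min_{x\in F}\big(f(x)+M\rho(x,z)\big).
\]
Then $w=f$ on $F$, and Lemma \ref{lem:rho}(a) applies by the triangle inequality. It gives $w'\le0$ a.e.\ where $T\ne1$, and $w'\ge0$ a.e.\ where $T\ne-1$. Therefore $|w'|=w'T$ a.e. By \eqref{eq:bdry}, the upper gradient $g:=|w'|$ satisfies
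\[
\int_Xg\,d\Ha=V(T).
\]

\emph{Step 3: the curves.} Let $R$ be any flow with $m_R\not\equiv0$. Put $A:=\{m_R<0\}$ and $B:=\{m_R>0\}$; both are nonempty. Now let $\rho$ be the directed distance for $b^\pm:=\chi_{\{R\ne\pm1\}}$, and let $\psi:=\min_{x\in A}\rho(x,\cdot)$. Lemma \ref{lem:rho}(a) gives $\psi'R\le0$ a.e. As $\psi=0$ on $A$, \eqref{eq:bdry} yields
\[
\sum_{y\in B}m_R(y)\psi(y)\le0.
\]
Since $\psi\ge0$, there are $x\in A$ and $y\in B$ with $\rho(x,y)=0$. Lemma \ref{lem:rho}(b) gives a simple curve $\gamma$ from $x$ to $y$ with $\theta_\gamma=R$ a.e.\ on $\im\gamma$. Then $R-\theta_\gamma$ is a flow that vanishes a.e.\ on $\im\gamma\cup\{R=0\}$, and
\[
\sum_F|m_{R-\theta_\gamma}|=\sum_F|m_R|-2.
\]

Start from $R=T$ and repeat this until $m_R\equiv0$. The curves removed are non-overlapping, and the increments of $f$ along them add up to $V(T)$.
\end{proof}

\subsubsection{Approximation and the conclusion}

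We return to the standing assumptions.

\begin{proposition}\label{prop:approx}
Let $u\in L^1_{\loc}(X)$, let $D$ have full measure, and suppose $V:=\pV^*_D(u,X)<\infty$. For every $\eps>0$ there is $w\in L^1_{\loc}(X)$, with an upper gradient $g$, such that
\[
\|w-u\|_{L^1(X)}\le\eps V\qquad\text{and}\qquad\int_Xg\,d\Ha\le V.
\]
In particular, $\|Du\|(X)\le\pV^*_D(u,X)$.
\end{proposition}

\begin{proof}
Take $S\subset D$ from Lemma \ref{lem:cells}. Below, $U$ runs over the nontrivial cells. Let $F_U:=\overline U\cap S$ if this set is nonempty, and otherwise let $F_U$ consist of one point of $U\cap D$.

Apply Proposition \ref{prop:minmax} to the space $\overline U$ and the function $u|_{F_U}$, obtaining $w_U$ and $g_U$. Truncate $w_U$ so that its values lie between $\min_{F_U}u$ and $\max_{F_U}u$. The function $g_U$ remains an upper gradient, and $w_U$ is continuous by Lemma \ref{lem:comp}.

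Let $w:=w_U$ on each $\overline U$ and $w:=u$ elsewhere. This is consistent, because the closures of distinct cells meet only in $S$, where all the definitions give $u$. The function $w$ is measurable. Put $g:=\sum_U\chi_Ug_U$. A simple curve meets $S$ finitely many times, so it splits into finitely many subcurves, each lying in one $\overline U$. Hence $g$ is an upper gradient of $w$.

Curves in the closures of distinct cells are non-overlapping, and $F_U\subset D$. Combining the families from Proposition \ref{prop:minmax} over finitely many cells at a time gives $\int_Xg\,d\Ha\le V$. Using instead one simple curve in each $\overline U$ gives
\[
\sum_U\osc_{\overline U\cap D}u\le V.
\]
Finally, $|w-u|\le\osc_{\overline U\cap D}u$ on $U\cap D$, and $\Ha(U)\le\eps$. Thus $\|w-u\|_{L^1(X)}\le\eps V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Proposition \ref{prop:lower} gives $\Var^*(u,X)\le\|Du\|(X)$, so we may assume $\Var^*(u,X)<\infty$. Apply Proposition \ref{prop:approx}, with $D=X$, to representatives of $u$ whose variation $\pV^*$ tends to $\Var^*(u,X)$. We obtain functions $w_n$ with upper gradients $g_n$ such that
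\begin{equation}\label{eq:recovery}
\|w_n-u\|_{L^1(X)}\to0,\qquad\limsup_{n\to\infty}\int_Xg_n\,d\Ha\le\Var^*(u,X).
\end{equation}
Hence $\|Du\|(X)\le\Var^*(u,X)$. Proposition \ref{prop:lower}, applied to this sequence, gives a representative $v$ that attains the infimum.
\end{proof}

Taking $D=\{v=u\}$ for this $v$, and using Proposition \ref{prop:approx} again, we also obtain
\begin{equation}\label{eq:D}
\|Du\|(X)=\min\{\pV^*_D(u,X):\ \Ha(X\setminus D)=0\}.
\end{equation}
In particular, every finite perimeter $\|D\chi_E\|(X)$ is an integer.

\subsection{Variation over disjoint curves}

We begin with the indicatrix formula.

\begin{proposition}\label{prop:indicatrix}
If $\pV(v,X)<\infty$, then $v$ is $d_{in}$-continuous outside a countable set, and
\[
\pV(v,X)=\int_\R\#\partial_{in}\{v>t\}\,dt.
\]
\end{proposition}

\begin{proof}
Suppose that $v$ has oscillation greater than $\delta$ in every $d_{in}$-neighborhood of each of $m$ points. Choosing a simple curve in each of $m$ disjoint $d_{in}$-balls gives $m\delta\le\pV(v,X)$. So the set $D$ of $d_{in}$-continuity points has countable complement.

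Take $S_n\subset D$ from Lemma \ref{lem:cells} with $\eps=1/n$. Let $N_n(t)$ be the number of cells $U$ of $X\setminus S_n$ with $\inf_Uv\le t<\sup_Uv$. Cells are disjoint and curve-connected, so
\[
\int_\R N_n(t)\,dt=\sum_U\osc_Uv\le\pV(v,X).
\]
Let $t$ lie outside the countable set $v(\bigcup_nS_n)$, and let $x\in\partial_{in}\{v>t\}$. Then $x\notin S_n$, since continuity at $x$ would force $v(x)=t$. The cell containing $x$ is $d_{in}$-open, so it is counted in $N_n(t)$. Distinct points lie in distinct cells for large $n$. Hence $\#\partial_{in}\{v>t\}\le\liminf_nN_n(t)$. By Fatou's lemma, the upper integral of $\#\partial_{in}\{v>t\}$ is at most $\pV(v,X)$.

Conversely, given disjoint simple curves, let $k(t)$ count those for which $t$ lies strictly between the values of $v$ at the endpoints. Each of them meets $\partial_{in}\{v>t\}$, so $k(t)\le\#\partial_{in}\{v>t\}$. The integral of $k$ is the sum \eqref{eq:sum}. Hence the lower integral is at least $\pV(v,X)$. This proves both measurability and the formula.
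\end{proof}

\begin{remark}\label{rem:coarea}
Since $\pV(\chi_E,X)\le\#\partial_{in}E$ for every set $E$, it follows that
\[
\int_\R^*\Var(\chi_{\{u>t\}},X)\,dt\le\Var(u,X).
\]
This is the coarea inequality of \cite{LZ}, with constant $1$ and without \eqref{eq:density}. Also, if $X$ is curve-connected and $\pV(v,X)<\infty$, then $v$ is bounded and, by Lemma \ref{lem:comp}, continuous outside a countable set. So $v\in L^1_{\loc}(X)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
The inequality $\Var(u,X)\le\|Du\|(X)$ follows from part (1), because $\pV\le\pV^*$.

\emph{The upper bound.} Let $v=u$ a.e.\ with $\pV(v,X)<\infty$, and let $D$ be the set of $d_{in}$-continuity points of $v$. Consider non-overlapping simple curves with endpoints in $D$, oriented so that $v(\gamma_j(0))\ge v(\gamma_j(\ell_j))$. Let $k(t)$ be the number of those with
\[
v(\gamma_j(\ell_j))<t<v(\gamma_j(0)).
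\]
For a.e.\ $t$ the set $S_t:=\partial_{in}\{v>t\}$ is finite. By continuity, the initial points of these $k(t)$ curves lie in the $d_{in}$-interior of $\{v>t\}$, and their terminal points lie in its exterior. So $S_t$ cuts them, and $k(t)\le\Lambda(X)\#S_t$. Integrating and using Proposition \ref{prop:indicatrix}, we get $\pV^*_D(v,X)\le\Lambda(X)\pV(v,X)$. Proposition \ref{prop:approx} now gives $\|Du\|(X)\le\Lambda(X)\Var(u,X)$.

\emph{Optimality.} Let $S$ cut a non-overlapping family of $k$ curves. Let $E$ be the union of the components of $X\setminus S$ that contain their initial points. This set is Borel by Lemma \ref{lem:comp}, and it contains none of the terminal points.

Every curve from $E$ to its complement meets $S$. Moreover, given $D$ of full measure, we can shorten the $k$ curves slightly so that their endpoints lie in $D$ and stay in the same components of $X\setminus S$. By \eqref{eq:D},
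\begin{equation}\label{eq:test}
\pV(\chi_E,X)\le\#S\qquad\text{and}\qquad\|D\chi_E\|(X)\ge k.
\end{equation}
Hence any constant that works in (2) is at least $\Lambda(X)$.

\emph{Proof of (3).} The bounded Borel functions $v$ with $\pV(v,X)<\infty$ form a Banach space $\mathcal B$ with norm $\|v\|:=\sup|v|+\pV(v,X)$. Suppose that $p(v):=\|Dv\|(X)$ is finite on all of $\mathcal B$. Then $p$ is a seminorm, and it is lower semicontinuous. Indeed, if $v_n\to v$ uniformly, \eqref{eq:recovery} gives $w_n$ and $g_n$ with
\[
\|w_n-v_n\|_{L^1(X)}\le1/n,\qquad\int_Xg_n\,d\Ha\le p(v_n)+1/n,
\]
and then $w_n\to v$ in $L^1_{\loc}(X)$.

By Baire's theorem, one of the closed sets $\{p\le m\}$ has interior points. Thus $p(v)\le C\|v\|$ for some $C$ and all $v\in\mathcal B$. Now \eqref{eq:test} gives $k\le C(1+\#S)\le2C\#S$. Hence $\Lambda(X)<\infty$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
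For small $r$, each simple curve starting at $x$ has measure at least $r$ inside $B(x,r)$. This gives $\deg(x)\le\Theta(x)$. If $k$ non-overlapping simple curves contain $x$ as an interior point, splitting them at $x$ shows that
\begin{equation}\label{eq:deg}
k\le\lfloor\deg(x)/2\rfloor\le\lfloor\Theta(x)/2\rfloor.
\end{equation}
Every curve cut by $S$ has an interior point in $S$, so $\lambda(S)\le\sum_{x\in S}\lfloor\deg(x)/2\rfloor$. The stated bounds follow from Theorem \ref{thm:main}(2).

For optimality, let $m:=\lceil C_0/2\rceil-1\ge1$, and let $X$ be a star with $2m$ edges and center $0$. Then $\Theta\le2m<C_0$ and $\lambda(\{0\})=m$.
\end{proof}

\section{Federer's characterization of sets of finite perimeter}\label{sec:federer}

The codimension one Hausdorff measure of $A\subset X$ is
\[
\mathcal H(A):=\lim_{R\to0}\inf\Big\{\sum_i\frac{\Ha(B(x_i,r_i))}{r_i}:\ A\subset\bigcup_iB(x_i,r_i),\ r_i\le R\Big\}.
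\]
A point $x$ belongs to $\partial^*E$ if both
\[
\frac{\Ha(B(x,r)\cap E)}{\Ha(B(x,r))}\qquad\text{and}\qquad\frac{\Ha(B(x,r)\setminus E)}{\Ha(B(x,r))}
\]
have positive upper limit as $r\to0$. The extremum argument below is the classical way to find points of intermediate density on the line; see \cite{Sze} for that subject.

\begin{proof}[Proof of Theorem \ref{thm:federer}]
We may assume that $X$ has more than one point. Take $m$ points of $\partial^*E$ and disjoint $d_{in}$-balls around them. By Lemma \ref{lem:comp}, each ball meets both $E$ and $X\setminus E$ in sets of positive measure. So for any $D$ of full measure, each ball contains a simple curve from $D\cap E$ to $D\setminus E$. By \eqref{eq:D}, $\|D\chi_E\|(X)\ge m$. This is the first inequality in \eqref{eq:federer}.

For the second, let $D$ consist of the points $x\in E$ with $\Ha(B(x,r)\setminus E)=o(r)$ and the points $x\notin E$ with $\Ha(B(x,r)\cap E)=o(r)$. It has full measure by Theorem \ref{thm:dens}. Let $\gamma\colon[0,\ell]\to X$ be a simple curve from $D\cap E$ to $D\setminus E$, and put
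\[
\psi(t):=\int_0^t\Big(\chi_E(\gamma(s))-\frac12\Big)\,ds.
\]
By the choice of $D$, the function $\psi$ has one-sided derivative $1/2$ at $0$ and $-1/2$ at $\ell$. Its maximum is therefore attained at some $t\in(0,\ell)$. Put $x:=\gamma(t)$. For all small $r$, the inequalities $\psi(t-r)\le\psi(t)$ and $\psi(t+r)\le\psi(t)$ give
\[
\Ha(B(x,r)\cap E)\ge r/2\qquad\text{and}\qquad\Ha(B(x,r)\setminus E)\ge r/2.
\]
Since $\Theta(x)<\infty$, it follows that $x\in\partial^*E$.

Thus every such curve has an interior point in $\partial^*E$. By \eqref{eq:deg},
\[
\pV^*_D(\chi_E,X)\le\sum_{x\in\partial^*E}\lfloor\Theta(x)/2\rfloor,
\]
and Proposition \ref{prop:approx} completes the proof of \eqref{eq:federer}. In particular, $E$ has finite perimeter exactly when $\partial^*E$ is finite.

Finally, $\Ha(B(y,r))\ge r$ whenever $r<\frac12\diam X$, and so $\mathcal H(A)\ge\#A$ for every $A$. For finite $A$ we also have $\mathcal H(A)\le\sum_{x\in A}\Theta(x)<\infty$. Hence $\partial^*E$ is finite exactly when $\mathcal H(\partial^*E)<\infty$.
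\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that no density bound is necessary, even for equality.

\begin{example}\label{ex:comb}
Let $X\subset\R^2$ be the union of $[0,1]\times\{0\}$ and the segments $\{4^{-n}\}\times[0,2^{-n}]$, $n\ge1$. It is compact and connected, and it has finite length. Each $n$ with $4^{-n}\le r/2\le2^{-n}$ contributes at least $r/2$ to $\Ha(B(0,r))$, so $\Theta(0)=\infty$. But $\deg\le3$ everywhere, and hence $\|Du\|(X)=\Var(u,X)$ for all $u\in L^1(X)$.
\end{example}

The difference between $\Var$ and $\Var^*$ is not caused by jumps alone.

\begin{example}\label{ex:cantor}
Let $C$ be the middle-thirds Cantor set and $c$ the Cantor function. Put
\[
X:=\{(t,\pm\dist(t,C)):\ 0\le t\le1\}\subset\R^2,\qquad u(t,y):=c(t).
\]
The upper and lower graphs are non-overlapping, so $\|Du\|(X)\ge2$ by \eqref{eq:D}.

A curve that projects onto an interval $J$ contains $(C\cap J)\times\{0\}$, and the increment of $u$ along it is at most the Cantor measure of $J$. Thus the sum \eqref{eq:sum} for $u$ is at most $1$ whenever the curves have countable pairwise intersections. Since $\Theta\le4\sqrt2<6$, Corollary \ref{cor:density} shows that $\Var(u,X)=1$ and $\|Du\|(X)=2$, although $u$ is continuous.
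\end{example}

Next, the equivalence of $\Var$ and the total variation can hold on $X$ and fail on an open subset.

\begin{example}\label{ex:expander}
Let $G_n$ be $3$-regular expander graphs \cite{HLW}. That is, their sizes tend to infinity, and for some $h>0$ every vertex set $A$ is joined to its complement by at least $h\min\{\#A,\#A^c\}$ edges. Form $H_n$ by adding a vertex $p_n$ and joining it to each vertex of $G_n$ by an edge, called a spoke. Give $H_n$ total length $2^{-n}$, and glue one vertex of $G_n$ to the point $1/n$ of $[0,1]$. With the geodesic metric, the resulting space $X$ is compact and has finite length. The union $\Omega$ of small open stars around the points $p_n$ has $\Lambda(\Omega)=\infty$. We claim that $\Lambda(X)\le4+3/h$.

Let $S$ cut $k$ non-overlapping curves, and let $E$ be as in \eqref{eq:test}. Assign each curve to a point of $S$ at which it passes from $E$ into $X\setminus(E\cup S)$. Points other than the $p_n$ have degree at most $6$, so each receives at most $3$ curves.

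Suppose that $p_n$ receives $k_n$ curves, and put $s_n:=\#(S\cap H_n)$. At least $k_n$ spokes start in $E$, and at least $k_n$ start outside $E$. Hence $G_n$ has at least $k_n-s_n$ vertices in $E$ and at least as many outside $E$. Each edge of $G_n$ between these two classes meets $S$, and a point lies on at most three edges of $G_n$. So $h(k_n-s_n)\le3s_n$. Summing over $n$ gives $k\le(4+3/h)\#S$.
\end{example}

Finally, Theorem \ref{thm:main}(1) fails if $\Ha$ is only $\sigma$-finite.

\begin{example}\label{ex:sigma}
Start with $[0,1]$ and put $a_n:=2^{-n}$. For each $n\ge1$, join $a_n$ to $a_{n-1}$ by $n$ additional edges of length $1/n$. We call the $n+1$ edges between these two points level $n$. Attach at $0$ a star $Z$ with center $0$ and edges of lengths $2^{-j}$, $j\ge1$. With the geodesic metric this space $X$ is compact, and $\Ha$ is locally finite except at $0$. Let $u:=\chi_Z\in L^1(X)$.

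A simple curve from $Z$ to $X\setminus Z$ crosses every sufficiently high level. If two such curves were non-overlapping, then at each high level one of them would use an edge of length $1/n$. Their lengths could not both be finite. Hence $\Var^*(u,X)\le\pV^*(u,X)=1$.

Suppose that $u_i\to u$ a.e., with upper gradients satisfying $\int_Xg_i\,d\Ha\le M$. Averaging over the edges of each level $n>N$ and summing gives
\[
|u_i(0)-u_i(a_N)|\le M/N.
\]
Choosing on each edge of level $N$ an interior point at which $u_i\to0$, we likewise get $\limsup_i|u_i(a_N)|\le M/N$. As $N$ is arbitrary, $u_i(0)\to0$. The same averaging over $N$ edges of $Z$ gives $u_i(0)\to1$. This contradiction shows that $\|Du\|(X)=\infty$.
\end{example}

\end{document}
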